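\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\vol}{vol}

\title{A Fixed Point Proof of Effective Patchworking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erg\"ur and de Wolff found linear inequalities in the logarithms of the coefficients of a sparse polynomial system which certify that Viro's patchworking describes its real zeros. We give a short proof of their theorem. One contraction estimate turns each zero of the binomial system of each mixed cell into a zero of the given system, and Bernstein's root count leaves no room for others. Neither the theory of discriminant amoebas nor Viro's theorem is needed. The argument also improves the constant in the certificate to one that is optimal up to an additive constant.
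\end{abstract}

\maketitle

\section{Introduction}

Fix finite sets $A_1,\ldots,A_n\subset\Z^n$, and consider the system $p_c=(p_{c,1},\ldots,p_{c,n})$ given by
\[
p_{c,i}(x)\ :=\ \sum_{a\in A_i}c_a x^a,\qquad i=1,\ldots,n.
\]
The coefficients are indexed by the disjoint union $\A$ of the $A_i$, viewed as their Cayley configuration. We put $m_i:=\#A_i$ and $m:=\#\A$. For generic $c$, Bernstein \cite{Ber} showed that the number of zeros in $(\C^*)^n$ is the mixed volume of the Newton polytopes. The polyhedral homotopy of Huber and Sturmfels \cite{HS} finds these zeros by starting from binomial systems, one for each mixed cell of a triangulation of $\A$.

Over the reals, Sturmfels' version of Viro's patchworking \cite{Stu} says that the same binomial systems count the zeros in every orthant, once the coefficients have been pushed sufficiently far towards the toric limit. A system for which this count is correct is called \emph{patchworked}. Erg\"ur and de Wolff made ``sufficiently far'' explicit. We state their main result here; the terminology is recalled in Section~\ref{sec:prelim}.

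\begin{theorem}[{\cite[Proposition 3.1]{EdW}}]\label{thm:EdW}
Let $A_1,\ldots,A_n$ be $n$-dimensional, let $C\in(\R^*)^\A$, and let $T$ be the triangulation of $\A$ induced by $\Log C$. Let $\zeta(1),\ldots,\zeta(L)$ generate the dual $M(T)^\circ$ of the mixed cell cone of $T$, and suppose that
\begin{equation}\label{eq:EdW}
\ip{\zeta(l)}{\Log C}\ >\ \log(m)\,\|\zeta(l)\|_1\qquad\text{for } l=1,\ldots,L.
\end{equation}
Then $p_C$ is patchworked. Moreover, for every $v\in M(T)$ and every face $\Gamma$ of $\A$ that is not irrelevant, the ray $\Log C+\lambda v$, $\lambda\ge0$, avoids the amoeba of the discriminant $\Delta_\Gamma$.
\end{theorem}

This certificate is the basis of the real polyhedral homotopy algorithm of \cite{EdW}, which was implemented by Lee, Lindberg and Rodriguez \cite{LLR}.

\subsection{Effective patchworking}
The proof in \cite{EdW}, the only one we know of, works in coefficient space. It compares $M(T)$ with the normal fan of the Newton polytope of the discriminant. It then describes the supporting hyperplanes of a component of the amoeba complement through the Horn--Kapranov uniformization and the logarithmic Gauss map, and bounds them by an entropy inequality. An isotopy in a toric compactification and the patchworking theorem finish the argument.

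We work with the zeros instead. Take the edges of a mixed cell as a basis for the exponents. Then a single number, the $\ell_1$-norm of a circuit, controls both how small a term outside the cell is and how fast it can grow. The first effect wins, and the system becomes a fixed point equation for a contraction (Lemma~\ref{lem:contract}). The fixed points exhaust Bernstein's count, so there are no other zeros, either in the torus or at infinity (Lemma~\ref{lem:count}). The statement about amoebas is then a by-product. Apart from textbook facts, the only input is the generic root count, Theorem~\ref{thm:BKK}.

The proof gives more than Theorem~\ref{thm:EdW}: if each polynomial has at most $t\ge3$ terms, then $\log m$ can be replaced by $1+\frac12\log(t-2)$, which does not depend on $n$.

\subsection{Connections to earlier work}
Attaching zeros to the binomial systems of mixed cells, and comparing their number with the mixed volume, is the method of \cite{HS,Stu}. Versions based on the implicit function theorem, valid for an unspecified small parameter, appear in \cite[Theorem 3.4]{BSS} and \cite[Theorem 2.3]{Bih26}. Comparing a few dominant terms with the rest is also the standard way to estimate amoebas of hypersurfaces; see \cite{AKNR,Pur}. Lemma~\ref{lem:count} is a special case of Bernstein's second theorem \cite[Theorem B]{Ber}, and we include a proof. Our contribution is the uniform estimate in Lemma~\ref{lem:contract}, and the observation that it yields all of Theorem~\ref{thm:EdW}.

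\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects definitions, and Section~\ref{sec:main} contains the proof. The remaining sections are not needed for Theorem~\ref{thm:EdW}. Section~\ref{sec:rph} describes the solution paths of the real polyhedral homotopy, and Section~\ref{sec:few} gives a short proof of the fewnomial bound in \cite[Theorem 1.2]{EdW}.

\section{Preliminaries}\label{sec:prelim}

We write $\Log x:=(\log|x_1|,\log|x_2|,\ldots)$ and $xe^\xi:=(x_1e^{\xi_1},\ldots,x_ne^{\xi_n})$. The pairing $\ip{\cdot}{\cdot}$ is bilinear, also on complex vectors. A \emph{zero} of a system always means a zero in $(\C^*)^n$. It is \emph{nondegenerate} if the Jacobian matrix is invertible there.

\subsection{Mixed cells and their cones}
The \emph{Cayley configuration} $\A=A_1*\cdots*A_n\subset\Z^{2n-1}$ is the union of the sets $A_i\times\{\ee_{i-1}\}$, where $\ee_0=0$ and $\ee_1,\ldots,\ee_{n-1}$ is the standard basis of $\Z^{n-1}$. A lifting $w\in\R^\A$ induces a regular subdivision $T_w$ of $\A$ by upper faces. It is a \emph{triangulation} if all its cells are affinely independent sets. For $z\in\R^n$, let $A_i(w,z)$ be the set of points $a\in A_i$ that maximize $w_a+\ip az$. The cells of $T_w$ that meet every $A_i$ are the sets $A_1(w,z)*\cdots*A_n(w,z)$.

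A \emph{mixed cell} is a cell $\sigma=\{a_1,b_1\}*\cdots*\{a_n,b_n\}$ whose edges $d_i:=b_i-a_i$ are linearly independent. We fix such a labeling for each mixed cell and put $\vol(\sigma):=|\det(d_1,\ldots,d_n)|$. For any $w\in\R^\A$, let $z_\sigma(w)$ be the solution $z$ of the equations $\ip{d_i}{z}=w_{a_i}-w_{b_i}$, $i=1,\ldots,n$.

For $a\in A_i\setminus\sigma$, define $\beta_a\in\R^n$ and the \emph{circuit vector} $\zeta_{\sigma,a}\in\R^\A$ by
\[
a-a_i=\sum_{j=1}^n\beta_{a,j}\,d_j,\qquad
\zeta_{\sigma,a}:=\ee_{a_i}-\ee_a+\sum_{j=1}^n\beta_{a,j}(\ee_{b_j}-\ee_{a_j}),
\]
where the $\ee_a$ are the unit vectors of $\R^\A$. Substituting the definitions gives
\begin{equation}\label{eq:gap}
\ip{\zeta_{\sigma,a}}{w}\ =\ \big(w_{a_i}+\ip{a_i}{z_\sigma(w)}\big)-\big(w_a+\ip{a}{z_\sigma(w)}\big).
\end{equation}
So $\sigma$ is a mixed cell of $T_w$ if and only if $\ip{\zeta_{\sigma,a}}{w}>0$ for all $a\notin\sigma$. The \emph{mixed cell cone} $M(T)$ consists of those $w$ for which every mixed cell of $T$ is a mixed cell of $T_w$. Hence the circuit vectors of the mixed cells of $T$ lie in the dual cone
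\[
M(T)^\circ:=\{\zeta:\ip\zeta w\ge0\text{ for all }w\in M(T)\}.
\]
Finally, $\|\zeta_{\sigma,a}\|_1=1+|1-\beta_{a,i}|+|\beta_{a,i}|+2\sum_{j\ne i}|\beta_{a,j}|$, and the triangle inequality gives
\begin{equation}\label{eq:k}
k_a\ :=\ \tfrac12\|\zeta_{\sigma,a}\|_1\ \ge\ \max\{1,\|\beta_a\|_1\}.
\end{equation}

\subsection{Binomial systems and Viro's patchworking}\label{sub:viro}
For $c\in(\C^*)^\A$, the \emph{binomial system} of a mixed cell $\sigma$ is
\[
c_{a_i}u^{a_i}+c_{b_i}u^{b_i}=0,\qquad i=1,\ldots,n.
\]
It has exactly $\vol(\sigma)$ zeros $u$, and all of them satisfy $\Log u=z_\sigma(\Log c)$.

Let $c$ be real, and suppose that $w=\Log c$ induces a triangulation. In the orthant with sign vector $s\in\{\pm1\}^n$, patchworking produces the set of all $z\in\R^n$ such that each $A_i(w,z)$ contains two points $a$ at which the numbers $s^ac_a$ have opposite signs. This is the intersection of the positive parts of the $n$ tropical hypersurfaces. The system $p_c$ is \emph{patchworked} if its zero set in each orthant is homeomorphic to this set.

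A simplex in $\R^{2n-1}$ has at most $2n$ vertices. So each such $z$ equals $z_\sigma(w)$ for a unique mixed cell $\sigma$, and the sign condition says that $se^z$ solves the binomial system of $\sigma$. Therefore \emph{$p_c$ is patchworked if and only if, in each orthant, it has as many zeros as the binomial systems of all mixed cells together.}

\subsection{The generic root count}
We use the following classical result.

\begin{theorem}[Bernstein \cite{Ber}, Huber--Sturmfels \cite{HS}]\label{thm:BKK}
Let $T$ be a regular triangulation of $\A$, and let $N:=\sum_\sigma\vol(\sigma)$, summed over its mixed cells. Then $N$ is the mixed volume of the convex hulls of the $A_i$, and there is a nonzero polynomial $G$ on $\C^\A$ such that $p_c$ has exactly $N$ zeros whenever $G(c)\ne0$.
\end{theorem}

The mixed volume of $n$-dimensional polytopes is positive. So $T$ has a mixed cell if all $A_i$ are $n$-dimensional.

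\subsection{Discriminants and amoebas}\label{sub:disc}
A face of $\A$ is \emph{irrelevant} if it misses one of the $A_i$. The other faces are the sets $\Gamma=A_1^\nu*\cdots*A_n^\nu$, where $\nu\in\R^n$ and $A_i^\nu:=A_i(0,\nu)$. Let $p_c^\nu$ be the system obtained by keeping only the terms in $\Gamma$; in particular $p_c^0=p_c$.

Let $S_\Gamma\subset\C^\Gamma$ be the set of coefficient vectors for which $p^\nu_{c,1}(x)+\sum_{i\ge2}\eta_i\,p^\nu_{c,i}(x)$ has a singular zero $(x,\eta)\in(\C^*)^{2n-1}$. Differentiating in $\eta$ shows that such an $x$ is a zero of $p_c^\nu$, and differentiating in $x$ shows that it is degenerate. The set $S_\Gamma$ is constructible, so its Zariski closure $\nabla_\Gamma$ is also its Euclidean closure. The \emph{discriminant} $\Delta_\Gamma$ is the defining polynomial of $\nabla_\Gamma$ if this is a hypersurface, and is $1$ otherwise \cite[Chapter 9]{GKZ}. Its \emph{amoeba} is $\{\Log c: c\in(\C^*)^\A,\ \Delta_\Gamma(c|_\Gamma)=0\}$.

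\section{Effective Patchworking by Contraction}\label{sec:main}

\subsection{The main result and an example}
Fix a regular triangulation $T$ of $\A$ with at least one mixed cell. Let $W\subset\R^\A$ be the open polyhedron of all $w$ such that
\begin{equation}\label{eq:W}
\ip{\zeta_{\sigma,a}}{w}\ >\ \Big(1+\tfrac12\log(m_i-2)\Big)\|\zeta_{\sigma,a}\|_1
\end{equation}
for every mixed cell $\sigma$ of $T$, every $i$, and every $a\in A_i\setminus\sigma$. Note that $m_i\ge3$ whenever such a point $a$ exists.

\begin{theorem}\label{thm:main}
Let $c\in(\C^*)^\A$ with $\Log c\in W$.
\begin{enumerate}
\item The zeros of $p_c$ are nondegenerate. They are in bijection with the pairs $(\sigma,u)$, where $\sigma$ is a mixed cell of $T$ and $u$ is a zero of its binomial system.
\item If $c$ is real, then the zero attached to $(\sigma,u)$ is real if and only if $u$ is real, and in that case it lies in the orthant of $u$.
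\item If $\Gamma$ is a face of $\A$ that is not irrelevant, then $W$ avoids the amoeba of $\Delta_\Gamma$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:sharp}
Let $n=1$ and $r\ge3$, and consider
\[
p(x)=1-\tfrac2r\,(x+x^2+\cdots+x^r)+x^{r+1}.
\]
Its coefficients induce the triangulation whose only mixed cell is $\sigma=\{0,r+1\}$. For $1\le a\le r$ we have $\|\zeta_{\sigma,a}\|_1=2$ and $\ip{\zeta_{\sigma,a}}{\Log c}=\log(r/2)$, where $r=m_1-2$. But $p(1)=p'(1)=0$. So Theorem~\ref{thm:main} becomes false if the constant in \eqref{eq:W} is lowered by more than $1+\frac12\log2<1.35$.
\end{example}

\subsection{The contraction estimate}

\begin{lemma}\label{lem:contract}
Let $\Log c\in W$, let $\sigma$ be a mixed cell of $T$, and let $u$ be a zero of its binomial system. There is exactly one $\xi\in\C^n$ with $\max_j|\ip{d_j}{\xi}|\le1$ such that $ue^\xi$ is a zero of $p_c$. This zero, denoted $x(\sigma,u)$, is nondegenerate, and it determines the pair $(\sigma,u)$.
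\end{lemma}

\begin{proof}
Put $x=ue^\xi$ and use $y_j:=\ip{d_j}{\xi}$ as coordinates, so that $y$ ranges over the polydisc $D:=\{y\in\C^n:\|y\|_\infty\le1\}$. Then
\begin{equation}\label{eq:chart}
\frac{p_{c,i}(x)}{c_{a_i}x^{a_i}}=1-e^{y_i}+g_i(y),\qquad
g_i(y):=\sum_{a\in A_i\setminus\sigma}\varepsilon_ae^{\ip{\beta_a}{y}},\qquad
\varepsilon_a:=\frac{c_au^a}{c_{a_i}u^{a_i}}.
\end{equation}
Since $\Log u=z_\sigma(\Log c)$, formulas \eqref{eq:gap}, \eqref{eq:W} and $k_a\ge1$ give
\[
|\varepsilon_a|\ =\ e^{-\ip{\zeta_{\sigma,a}}{\Log c}}\ <\ \frac{e^{-2k_a}}{m_i-2}.
\]
By \eqref{eq:k} we have $|e^{\ip{\beta_a}{y}}|\le e^{k_a}$ on $D$. There are $m_i-2$ terms in $g_i$, and $ke^{-k}\le1/e$ for all real $k$. Hence
\begin{equation}\label{eq:key}
\sum_{a\in A_i\setminus\sigma}k_a\,\big|\varepsilon_ae^{\ip{\beta_a}{y}}\big|\ <\ \frac1e\qquad\text{for all }y\in D.
\end{equation}
By \eqref{eq:k} again, this sum bounds both $|g_i|$ and $\sum_j|\partial_jg_i|$. So the principal logarithm $F_i:=\log(1+g_i)$ satisfies, on $D$,
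\[
|F_i|\le\frac{|g_i|}{1-|g_i|}<\frac1{e-1},\qquad
\sum_j|\partial_jF_i|=\frac{\sum_j|\partial_jg_i|}{|1+g_i|}<\frac1{e-1}.
\]
As $e-1>1$, the map $F=(F_1,\ldots,F_n)$ is a contraction of $D$ in the maximum norm, and it has exactly one fixed point. Since $|y_i|\le1<\pi$, the fixed points of $F$ are precisely the common zeros in $D$ of the functions \eqref{eq:chart}. At the fixed point, the Jacobian matrix of these functions is $-\operatorname{diag}(e^{y_i})\,(I-F'(y))$. It is invertible because $\|F'(y)\|_\infty<1$.

It remains to recover $(\sigma,u)$ from $x$. In \eqref{eq:chart}, the terms of $a_i$ and $b_i$ have modulus at least $1/e$, and by \eqref{eq:key} all other terms have smaller modulus. So $\sigma$ consists of the two largest terms of each equation at $x$. Then $e^{y_i}=-c_{b_i}x^{b_i}/(c_{a_i}x^{a_i})$ and $|y_i|<\pi$ determine $y$, hence $\xi$, hence $u$.
\end{proof}

\subsection{There are no other zeros}

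\begin{lemma}\label{lem:count}
Let $N>0$ be as in Theorem~\ref{thm:BKK}, and suppose that $p_c$ has $N$ distinct nondegenerate zeros. Then $p_c$ has no other zero, and $p_c^\nu$ has no zero for any $\nu\ne0$.
\end{lemma}

\begin{proof}
By the implicit function theorem, the given zeros extend to distinct zeros $x^{(1)}(c'),\ldots,x^{(N)}(c')$ of $p_{c'}$, continuous in $c'$ on an open neighborhood $U$ of $c$. Fix $\nu\in\R^n$, possibly $0$, and points $\alpha_i\in A_i^\nu$. Define $\rho:\C^\A\times(\C^*)^n\to\C^\A$ by subtracting $x^{-\alpha_i}p_{c',i}(x)$ from the coordinate $c'_{\alpha_i}$ of $c'$, for each $i$. Then $x$ is a zero of the system with coefficients $\rho(c',x)$.

The Laurent polynomial $G\circ\rho$ is nonzero: if $G(c')\ne0$, then $p_{c'}$ has a zero $x$, and $\rho(c',x)=c'$. At every point of the open set $\rho^{-1}(U)$ where $G\circ\rho\ne0$, Theorem~\ref{thm:BKK} gives
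\begin{equation}\label{eq:all}
x\in\big\{x^{(1)}(\rho(c',x)),\ldots,x^{(N)}(\rho(c',x))\big\}.
\end{equation}
Such points are dense, so by continuity \eqref{eq:all} holds on all of $\rho^{-1}(U)$.

Now let $x$ be a zero of $p_c^\nu$. As $\lambda\to+\infty$,
\[
(xe^{\lambda\nu})^{-\alpha_i}\,p_{c,i}(xe^{\lambda\nu})\ \longrightarrow\ x^{-\alpha_i}p^\nu_{c,i}(x)=0,
\]
so $\rho(c,xe^{\lambda\nu})\to c$. By \eqref{eq:all}, the points $xe^{\lambda\nu}$ approach the finite subset $\{x^{(1)}(c),\ldots,x^{(N)}(c)\}$ of the torus. This forces $\nu=0$, and then $x$ belongs to that subset.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) There are $N=\sum_\sigma\vol(\sigma)>0$ pairs $(\sigma,u)$. Lemma~\ref{lem:contract} turns them into $N$ distinct nondegenerate zeros, and by Lemma~\ref{lem:count} there are no others.

(2) For real $c$, the uniqueness in Lemma~\ref{lem:contract} shows that replacing $u$ by $\bar u$ replaces $\xi$ by $\bar\xi$. Thus $\overline{x(\sigma,u)}=x(\sigma,\bar u)$. By injectivity, $x(\sigma,u)$ is real if and only if $u$ is real. In that case $\xi$ is real, so $ue^\xi$ has the signs of $u$.

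(3) If $\Log c\in W$, then no system $p_c^\nu$ has a degenerate zero, by (1) for $\nu=0$ and by Lemma~\ref{lem:count} for $\nu\neq0$. So the projection of $\Log^{-1}(W)$ to $\C^\Gamma$ avoids $S_\Gamma$. This projection is open, so it also avoids the closure $\nabla_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EdW}]
Each circuit vector $\zeta=\zeta_{\sigma,a}$ is a nonzero element of $M(T)^\circ$, say $\zeta=\sum_l\mu_l\zeta(l)$ with $\mu_l\ge0$. By \eqref{eq:EdW},
\[
\ip{\zeta}{\Log C}\ >\ \log(m)\sum_l\mu_l\|\zeta(l)\|_1\ \ge\ \log(m)\,\|\zeta\|_1 .
\]
For $m_i\ge3$ we have $m^2\ge8(m-2)>e^2(m_i-2)$, so $\log m>1+\frac12\log(m_i-2)$. Hence $\Log C\in W$. By Theorem~\ref{thm:main}(1),(2) and Section~\ref{sub:viro}, the system $p_C$ is patchworked. If $v$ lies in $M(T)$, or in its closure, then $\ip{\zeta_{\sigma,a}}{v}\ge0$ for all circuit vectors. So the whole ray $\Log C+\lambda v$, $\lambda\ge0$, lies in $W$, and Theorem~\ref{thm:main}(3) applies.
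\end{proof}

\section{Consequences for the Real Polyhedral Homotopy}\label{sec:rph}

The algorithm of \cite{EdW} follows the real zeros along such a ray, starting at the toric limit. Its correctness can be read off from Lemma~\ref{lem:contract}.

\begin{corollary}
Let $c$ be real with $\Log c\in W$, let $v\in M(T)$, and put $c(\lambda)_a:=c_ae^{\lambda v_a}$. For all $\lambda\ge0$, the zeros of $p_{c(\lambda)}$ are the distinct nondegenerate points
\[
u\,e^{\lambda z_\sigma(v)+\xi_{\sigma,u}(\lambda)},
\]
indexed by the pairs $(\sigma,u)$ for $c$. Each $\xi_{\sigma,u}$ is analytic in $\lambda$ and tends to $0$ as $\lambda\to\infty$. A path is real for all $\lambda$ if $u$ is real, and is never real otherwise.
\end{corollary}

\begin{proof}
We have $\Log c(\lambda)\in W$, and the zeros of the binomial system of $\sigma$ for $c(\lambda)$ are the points $ue^{\lambda z_\sigma(v)}$. Apply Theorem~\ref{thm:main}. By \eqref{eq:gap}, the only change in \eqref{eq:chart} is that $\varepsilon_a$ is multiplied by $e^{-\lambda\ip{\zeta_{\sigma,a}}{v}}$, which tends to $0$. So $F\to0$ uniformly on $D$, and its fixed point tends to $0$. This fixed point is unique, interior and nondegenerate, so it is analytic in $\lambda$.
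\end{proof}

For a certified system, path tracking can even be omitted. After $q$ steps, the iteration $y\mapsto F(y)$ started at $0$ is within $(e-1)^{-q}$ of the fixed point. It uses only real numbers when $c$ and $u$ are real.

\section{A Remark on the Number of Paths}\label{sec:few}

Erg\"ur and de Wolff deduce from the Upper Bound Theorem that a patchworked system with at most $t$ terms per equation has at most $2^{n+1}\binom{n(t-1)}{n}$ zeros in $(\R^*)^n$ \cite[Theorem 1.2]{EdW}. This also follows from a sharper bound due to Bihan \cite{Bih16}, whose approach goes through discrete mixed volumes. It is reported in \cite{EdW} that a correction to that proof was announced. We have not seen the correction, so we give a direct argument without claiming priority.

\begin{proposition}[Bihan's bound]
A regular subdivision $T_w$ of $\A$ has at most $\prod_i(m_i-1)$ mixed cells.
\end{proposition}

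\begin{proof}
The points $z_\sigma:=z_\sigma(w)$ are distinct, so we can choose $\ell\in\R^n$ such that the numbers $\ip{\ell}{z_\sigma}$ are distinct. In each mixed cell, swap $a_i$ and $b_i$ where necessary so that $\ell$ is a nonnegative combination of $d_1,\ldots,d_n$. Put
\[
\tau_\sigma:=(\ee_{b_1}-\ee_{a_1})\otimes\cdots\otimes(\ee_{b_n}-\ee_{a_n})\ \in\ H_1\otimes\cdots\otimes H_n,
\]
where $H_i\subset\R^{A_i}$ is the hyperplane of vectors with coordinate sum $0$. The entry of $\tau_\sigma$ in position $(b_1,\ldots,b_n)$ is $1$. If $\tau_{\sigma'}$ has a nonzero entry in this position, then $b_i\in A_i(w,z_{\sigma'})$ for all $i$. Hence
\[
\ip{d_i}{z_{\sigma'}}\ \ge\ w_{a_i}-w_{b_i}\ =\ \ip{d_i}{z_\sigma}\qquad\text{for all }i,
\]
and so $\ip{\ell}{z_{\sigma'}}\ge\ip{\ell}{z_\sigma}$. When the cells are ordered by $\ip{\ell}{z_\sigma}$, these entries therefore form a triangular matrix with unit diagonal. Thus the $\tau_\sigma$ are linearly independent in a space of dimension $\prod_i(m_i-1)$.
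\end{proof}

A binomial system of a mixed cell has at most one zero in each orthant. So a patchworked system with $m_i\le t$ has at most $2^n(t-1)^n\le2^n\binom{n(t-1)}{n}$ zeros in $(\R^*)^n$.

\section{Discussion and Outlook}

We close with two questions.
\begin{enumerate}
\item What is the best constant in \eqref{eq:W}? Example~\ref{ex:sharp} determines it up to an additive error of $1.35$, and we have made no attempt to optimize the radius of $D$.
\item Is there an equally short proof of an explicit patchworking criterion for complete intersections of positive dimension? Our argument ends by counting points, so it does not apply to them as it stands.
\end{enumerate}

\end{document}
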